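\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\newcommand{\co}{\mathrm{c}_{\mathrm o}^*}

\begin{document}

\title{Bin packing and arithmetic mean closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Majorization, operator ideals, arithmetic mean, diagonals of operators}
\subjclass{Primary: 47L20, 15A51}

\begin{abstract}
Kaftal and Weiss proved that the diagonals of the operators in an ideal are exactly the diagonal operators in its arithmetic mean closure, so that an ideal is arithmetic mean closed if and only if it is diagonally invariant. We give a short proof that uses neither the Schur--Horn theorem, finite or infinite, nor a compactness argument. By the pigeonhole principle, the terms of a sequence majorized by $\eta$ fit into bins of sizes $2\eta_j$, and each bin supplies one rank one block of the required operator. The same construction characterizes these ideals by invariance under stochastic matrices.
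\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Since the work of Calkin \cite{Ca41}, two-sided ideals of $B(H)$ have been studied through the singular number sequences of their elements. Arithmetic means of these sequences govern the commutator structure of an ideal, as Dykema, Figiel, Weiss and Wodzicki showed in \cite{DFWW}. Their theory attaches to each ideal $I$ its \emph{arithmetic mean closure} $I^-$, which consists of the compact operators whose singular numbers are majorized by those of some element of $I$.

Majorization also describes the diagonals of selfadjoint matrices (Schur \cite{Sc23}, Horn \cite{Ho54}). Kaftal and Weiss joined the two subjects in \cite[Corollary 4.4 and Theorem 4.5]{KW11}. If $E$ is the map sending an operator to its main diagonal, then $E(I)$ is the diagonal part of $I^-$. In particular, $I=I^-$ if and only if $E(I)\subset I$. The substance of this result is the construction of an operator in $I$ with a prescribed diagonal. They obtain it from a theorem on intermediate sequences \cite[Theorem 3.6]{KW11} and their infinite dimensional Schur--Horn theorem \cite{KW10}.

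The shortest earlier argument that we know is due to McDonald, Sukochev and Zanin \cite[Theorem 4.1 and Lemma 4.2]{MSZ}. It is written for quasi-normed ideals but applies to all ideals. They truncate the two sequences, choose a finite intermediate sequence, apply the finite Schur--Horn theorem, pass to a weak operator cluster point, and invoke the semicontinuity of singular numbers.

All five steps can be dropped, because an ideal is insensitive to a factor of $2$. If $\xi$ is majorized by $\eta$, we place the numbers $\xi_1,\xi_2,\ldots$ one at a time into bins of sizes $2\eta_1,2\eta_2,\ldots$, and a one-line count shows that there is always room. The contents of a bin form the diagonal of a positive rank one matrix of norm at most $2\eta_j$. The direct sum of these matrices is the operator we need.

The count itself comes from scheduling theory. It is the kind of estimate used for the ``longest processing time first'' rule by Graham \cite{Gr69} and by Gonzalez, Ibarra and Sahni \cite{GIS77}. For finite sequences, our packing lemma is a weak form of Woeginger's bound $2-1/m$ on the gain from preemption on $m$ machines of different speeds \cite{Wo00} (see also \cite{SS14}). Partition lemmas of a different kind, going back to Braverman and Mekler, are applied to majorization in \cite{CSZ}. What we add is the use of packing to construct diagonals.

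Section \ref{S:2} fixes notation and proves the classical inequality behind the easy inclusion. Section \ref{S:3} contains the packing lemma and the resulting matrix. In Section \ref{S:4} we deduce the theorem of Kaftal and Weiss (Theorems \ref{T:range} and \ref{T:main}), and then their characterization by stochastic matrices (Theorem \ref{T:stoch}). Intermediate sequences play no part in these proofs. As they have an interest of their own, the independent Section \ref{S:5} gives a short proof of their existence.

\section{Background and notation}\label{S:2}

Let $H$ be a separable Hilbert space with a fixed orthonormal basis $\{e_n\}_{n=1}^\infty$. We write $\mathscr D$ for the algebra of diagonal operators, $\diag\xi$ for the diagonal operator with entries $\xi_n$, and $E(A):=\diag\big\langle (Ae_n,e_n)\big\rangle$. The cone of nonincreasing sequences with limit $0$ is denoted by $\co$. For a nonnegative sequence $\rho$ with limit $0$, $\rho^*\in\co$ is its nonincreasing rearrangement. Inequalities between sequences are termwise.

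\begin{definition}
For $\xi,\eta\in\co$ we write $\xi\prec\eta$, and call $\xi$ \emph{majorized} by $\eta$, when $\sum_{j=1}^n\xi_j\le\sum_{j=1}^n\eta_j$ for all $n$. Equivalently, $\xi_a\le\eta_a$, where $\xi_a:=\big\langle\frac1n\sum_{j=1}^n\xi_j\big\rangle\in\co$.
\end{definition}

By an \emph{ideal} we mean a proper two-sided ideal $I$ of $B(H)$. Such an ideal consists of compact operators and is spanned by its positive elements. Its \emph{characteristic set} is $\Sigma(I):=\{s(A)\mid A\in I\}$, where $s(A)\in\co$ is the sequence of singular numbers of $A$. Recall \cite{Ca41} that a compact operator $A$ lies in $I$ if and only if $s(A)\in\Sigma(I)$, and that $\Sigma(I)$ is a hereditary subcone of $\co$. The trace class is denoted by $\mathscr L_1$.

The \emph{am-closure} $I^-={}_a(I_a)\supset I$ is the ideal whose characteristic set consists of the $\xi\in\co$ with $\xi_a=O(\eta_a)$ for some $\eta\in\Sigma(I)$. Absorbing the constant into $\eta$, we have
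\begin{equation}\label{e:closure}
\Sigma(I^-)=\{\xi\in\co\mid \xi\prec\eta\text{ for some }\eta\in\Sigma(I)\}.
\end{equation}
The ideal $I$ is \emph{am-closed} if $I=I^-$.

\begin{definition}
A matrix with nonnegative entries is \emph{substochastic} if no row sum and no column sum exceeds $1$. A matrix $Q$ is \emph{orthostochastic} if $Q_{ij}=U_{ij}^2$ for an orthogonal (that is, real unitary) matrix $U$. It is \emph{block orthostochastic} if $U$ can be taken to be a direct sum of finite orthogonal matrices.
\end{definition}

The next lemma is classical (see \cite{Fa51} and \cite[Lemma 3.1]{Ma64}). We include the usual proof.

\begin{lemma}\label{L:easy}
If $P$ is substochastic and $\eta\in\co$, then $P\eta$ tends to $0$ and $(P\eta)^*\prec\eta$.
\end{lemma}

\begin{proof}
Let $F$ be a set of $n$ indices and put $c_j:=\sum_{i\in F}P_{ij}$. Then $0\le c_j\le1$ and $\sum_jc_j\le n$, so
\[
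\sum_{i\in F}(P\eta)_i=\eta_n\sum_jc_j+\sum_jc_j(\eta_j-\eta_n)
\le n\eta_n+\sum_{j=1}^n(\eta_j-\eta_n)=\sum_{j=1}^n\eta_j .
\]
In particular, fewer than $n$ terms of $P\eta$ exceed $(\eta_a)_n$. Both claims follow.
\end{proof}

\section{Packing majorized sequences}\label{S:3}

In this section $J$ is either $\mathbb N$ or $\{1,\ldots,N\}$, and $\xi,\eta$ are nonnegative nonincreasing sequences indexed by $J$. As before, $\xi\prec\eta$ means that $\sum_{j\le n}\xi_j\le\sum_{j\le n}\eta_j$ for all $n\in J$.

\begin{lemma}\label{L:pack}
If $\xi\prec\eta$, there is a map $\phi:J\to J$ such that
\begin{equation}\label{e:pack}
\sum_{i:\ \phi(i)=j}\xi_i\le2\eta_j\qquad\text{for all }j\in J.
\end{equation}
\end{lemma}

\begin{proof}
Give bin $j$ the capacity $2\eta_j$, and suppose that $\xi_1,\ldots,\xi_{n-1}$ have been placed with no bin overflowing. The total room left in the first $n$ bins is at least
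\[
2\sum_{j\le n}\eta_j-\sum_{i<n}\xi_i\ \ge\ \sum_{i\le n}\xi_i\ \ge\ n\xi_n .
\]
So one of these $n$ bins has room for $\xi_n$. Let $\phi(n)$ be the first such bin, place $\xi_n$ there, and continue. Every partial sum of the series in \eqref{e:pack} is then at most $2\eta_j$.
\end{proof}

\begin{proposition}\label{P:V}
If $\xi\prec\eta$, there is a real $J\times J$ matrix $V$ whose columns are mutually orthogonal and have norm at most $\sqrt2$, and for which
\begin{equation}\label{e:V}
\xi_i=\sum_{j\in J}V_{ij}^2\,\eta_j\qquad\text{for all }i\in J.
\end{equation}
Thus $\|V\|\le\sqrt2$, and the diagonal of $V(\diag\eta)V^*$ is $\xi$.
\end{proposition}

\begin{proof}
Take $\phi$ from Lemma \ref{L:pack} and set
\[
V_{ij}:=\begin{cases}\sqrt{\xi_i/\eta_j}&\text{if }\phi(i)=j\text{ and }\xi_i>0,\\[2pt] 0&\text{otherwise.}\end{cases}
\]
In the first case $\eta_j>0$ by \eqref{e:pack}. Equation \eqref{e:V} is immediate. The columns have disjoint supports, and their squared norms are at most $2$ by \eqref{e:pack}.
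\end{proof}

\begin{remark}
No constant $c<2$ can replace $2$ in Lemma \ref{L:pack}. To see this, take $\xi=\langle1,\ldots,1\rangle$ and $\eta=\langle\frac{N+1}2,\frac12,\ldots,\frac12\rangle$, both of length $N$. Only the first bin could be used, which forces $c\ge 2N/(N+1)$. The Schur--Horn theorem does give an operator with diagonal $\xi$ and singular numbers at most $\eta$ \cite[Lemma 4.2]{MSZ}, but membership in an ideal does not require this sharper bound.
\end{remark}

\section{Am-closed ideals and their diagonals}\label{S:4}

We can now prove \cite[Corollary 4.4 and Theorem 4.5]{KW11}.

\begin{theorem}\label{T:range}
Every ideal $I$ satisfies $E(I)=I^-\cap\mathscr D$.
\end{theorem}

\begin{proof}
Let $A\in I$ be positive and write $A=\sum_j\eta_j(\,\cdot\,,u_j)u_j$, with $\eta=s(A)$ and $\{u_j\}$ orthonormal. The diagonal of $A$ is $P\eta$, where $P_{ij}:=|(e_i,u_j)|^2$ is substochastic by Bessel's inequality. By Lemma \ref{L:easy} and \eqref{e:closure}, $E(A)\in I^-$. By linearity, $E(I)\subset I^-\cap\mathscr D$.

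Conversely, let $B=\diag\beta\in I^-$. Then $\xi:=s(B)\prec\eta$ for some $\eta\in\Sigma(I)$. Choose distinct indices $k_1,k_2,\ldots$, covering the support of $\beta$, with $|\beta_{k_i}|=\xi_i$. Let $W$ be the isometry $e_i\mapsto e_{k_i}$, and let $V$ be given by Proposition \ref{P:V}. The operator
\[
A:=WV(\diag\eta)V^*W^*
\]
lies in $I$. Its diagonal entry is $\xi_i$ at the index $k_i$ and $0$ at all other indices, that is, $E(A)=|B|$. Writing $B=D|B|$ with $D$ a diagonal unitary, we get $B=E(DA)\in E(I)$.
\end{proof}

\begin{theorem}\label{T:main}
For an ideal $I$, the conditions $I=I^-$ and $E(I)\subset I$ are equivalent.
\end{theorem}

\begin{proof}
If $I=I^-$, then $E(I)\subset I$ by Theorem \ref{T:range}. If $E(I)\subset I$, the same theorem gives $\diag\xi\in I$ for every $\xi\in\Sigma(I^-)$, so $I^-\subset I$.
\end{proof}

Following \cite{KW11}, we call $I$ \emph{invariant} under a class of substochastic matrices if $(P\eta)^*\in\Sigma(I)$ whenever $P$ is in the class and $\eta\in\Sigma(I)$. The next result is \cite[Theorem 4.7]{KW11}. We exclude the zero ideal, which is am-closed but does not contain $\mathscr L_1$. The division into blocks in the last step of the proof is taken from \cite[Propositions 3.2 and 4.1]{KW11}.

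\begin{theorem}\label{T:stoch}
For an ideal $I\ne\{0\}$ the following are equivalent:
\begin{itemize}
\item[(i)] $I=I^-$;
\item[(ii)] $I$ is invariant under the substochastic matrices;
\item[(iii)] $I$ is invariant under the orthostochastic matrices;
\item[(iv)] $I$ contains $\mathscr L_1$ and is invariant under the block orthostochastic matrices.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) follows from Lemma \ref{L:easy} and \eqref{e:closure}, and (ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (iv). Only the inclusion $\mathscr L_1\subset I$ needs proof. If $\tau\in\co$ has sum $1$, the unit vector $\langle\sqrt{\tau_i}\rangle$ is the first column of an orthogonal matrix. The corresponding orthostochastic matrix sends $\langle1,0,0,\ldots\rangle\in\Sigma(I)$ to $\tau$, so $\tau\in\Sigma(I)$.

(iv) $\Rightarrow$ (i). Let $\xi\prec\eta\in\Sigma(I)$. We must show that $\xi\in\Sigma(I)$, and since $\mathscr L_1\subset I$ we may assume that $\xi$ is not summable. Then
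\[
g_n:=\sum_{j=1}^n(2\eta_j-\xi_j)\ge\sum_{j=1}^n\xi_j\longrightarrow\infty .
\]
Put $n_0:=0$ and $g_0:=0$, and let $n_k$ be an index minimizing $g_n$ over $n>n_{k-1}$. Then $g_n\ge g_{n_k}$ for all $k\ge0$ and $n\ge n_k$. Hence on each block $n_{k-1}<j\le n_k$, the restriction of $\xi$ is majorized by that of $2\eta$.

Let $V_k$ be the finite matrix that Proposition \ref{P:V} provides for this pair of restrictions. Normalize its nonzero columns and replace its zero columns so as to obtain an orthogonal matrix $U_k$. Then $(V_k)_{ij}^2\le2(U_k)_{ij}^2$. If $Q$ is the entrywise square of $\bigoplus_kU_k$, then \eqref{e:V} gives $\xi\le4Q\eta$. Therefore $\xi\le4(Q\eta)^*\in\Sigma(I)$.
\end{proof}

\begin{remark}
The construction also gives the exact representation in \cite[Proposition 4.1(iii$'$)]{KW11}: each $\xi\in\Sigma(I^-)$ equals $Q\zeta$ with $Q$ orthostochastic and $\zeta\in\Sigma(I)$. Indeed, let $\xi\prec\eta\in\Sigma(I)$ and $A:=V(\diag\eta)V^*$. If $\xi$ or $\eta$ is finitely supported, then $A$ has finite rank. Otherwise put
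\[
\delta_i:=\min\{\xi_i,\eta_i\}>0,\qquad D:=\diag\big\langle\sqrt{1-\delta_i/\xi_i}\,\big\rangle,
\]
and replace $A$ by the injective operator $DAD+\diag\delta$. In both cases $A\in I$ is real and positive, has diagonal $\xi$, and by the spectral theorem equals $U(\diag s(A))U^*$ with $U$ orthogonal. Take $\zeta=s(A)$ and $Q_{ij}=U_{ij}^2$.
\end{remark}

\section{Intermediate sequences}\label{S:5}

Nothing above depends on this section. For $\xi,\eta\in\co$, write $\xi\preccurlyeq\eta$ if $\xi\prec\eta$ and $\varliminf_n\sum_{j\le n}(\eta_j-\xi_j)=0$. For summable $\xi,\eta\in\co$, write $\xi\prec_\infty\eta$ if $\sum_{j\ge n}\xi_j\le\sum_{j\ge n}\eta_j$ for all $n$, and $\xi\preccurlyeq_\infty\eta$ if in addition equality holds for $n=1$.

The following statement collects \cite[Theorems 3.4, 3.6 and 3.11]{KW11}, which extend finite results of Fan, Mirsky and others (see \cite[5.A.9 and 5.A.9a]{MO79}). In place of the constructions of \cite{KW11}, we choose an extremal sequence.

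\begin{theorem}\label{T:inter}
Let $\xi,\eta\in\co$.
\begin{itemize}
\item[(A)] If $\xi\prec\eta$, there are $\rho,\zeta\in\co$ with $\xi\le\rho\preccurlyeq\eta$ and $\xi\preccurlyeq\zeta\le\eta$.
\item[(B)] If $\xi,\eta$ are summable and $\xi\prec_\infty\eta$, there are summable $\rho,\zeta\in\co$ with $\xi\le\rho\preccurlyeq_\infty\eta$ and $\xi\preccurlyeq_\infty\zeta\le\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (A) let
\[
K_1:=\{\rho\in\co\mid\xi\le\rho\prec\eta\},\qquad K_2:=\{\zeta\in\co\mid\xi\prec\zeta\le\eta\},
\]
and in case (B) let $K_3:=\{\zeta\in\co\mid\xi\prec_\infty\zeta\le\eta\}$. Each of these sets is nonempty and closed in the compact product $\prod_n[0,(\eta_a)_n]$ (for $K_3$, by dominated convergence). So $f(\theta):=\sum_n2^{-n}\theta_n$ attains its maximum and minimum on each of them.

(A) Let $\rho$ maximize $f$ on $K_1$. Put $g_n:=\sum_{j\le n}(\eta_j-\rho_j)\ge0$ and suppose that $\varliminf g_n>0$. It suffices to find $m$ with $\inf_{n\ge m}g_n>0$ and with $m=1$ or $\rho_{m-1}>\rho_m$, for then $\rho_m$ can be increased within $K_1$, a contradiction. If $\rho$ has infinite support, any large $m$ with $\rho_{m-1}>\rho_m$ will do. Otherwise let $m$ be the first index with $\rho_m=0$. Then $g_n$ is nondecreasing for $n\ge m$, and $g_m\ge\eta_m$. If $g_m$ were $0$, then $\eta_n=g_n=0$ for all $n\ge m$, contrary to our assumption. So this $m$ will do.

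Next let $\zeta$ minimize $f$ on $K_2$. Put $g_n:=\sum_{j\le n}(\zeta_j-\xi_j)\ge0$ and suppose that $\varliminf g_n>0$, so that $\zeta\neq0$. It suffices to find $m$ with $\inf_{n\ge m}g_n>0$ and $\zeta_m>\zeta_{m+1}$, for then $\zeta_m$ can be decreased within $K_2$. If $\zeta$ has infinite support, any large $m$ with $\zeta_m>\zeta_{m+1}$ will do. Otherwise take the last $m$ with $\zeta_m>0$. For $n\ge m$ the sequence $g_n$ is nonincreasing, hence bounded below by its positive limit.

(B) As in \cite{KW11}, $\rho$ is obtained by adding $\sum_j(\eta_j-\xi_j)$ to the first term of $\xi$. Let $\zeta$ minimize $f$ on $K_3$. Put $h_n:=\sum_{j\ge n}(\zeta_j-\xi_j)\ge0$ and suppose that $h_1>0$. Then $\zeta_1=\cdots=\zeta_m>\zeta_{m+1}$ for some $m$. If $h_{n-1}>0=h_n$ for some $1<n\le m$, then
\[
-h_{n+1}=\zeta_n-\xi_n\ge\zeta_{n-1}-\xi_{n-1}=h_{n-1}>0,
\]
which is impossible. Hence $h_1,\ldots,h_m$ are all positive, and $\zeta_m$ can be decreased within $K_3$. This contradiction shows that $h_1=0$.
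\end{proof}

\end{document}
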